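\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title{On the structure of trades of a given volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple $[t]$-trade consists of two disjoint families of subsets (blocks) of a
$v$-set that cover each set of at most $t$ points equally often. The common size
of the families is its volume, and the trades of the least nonzero volume $2^t$
are called minimal. We prove that the blocks of any simple $[t]$-trade of volume
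$K\cdot2^t$ can be covered by $(2K)^C$ minimal $[t]$-trades, and that the trade is
a sum of at most $\exp((2K)^C)$ minimal $[t]$-trades. Here $C$ is an absolute
constant, and $K$, $t$, $v$ are arbitrary. We also characterize the simple trades
of volume less than $2^{t+1}$: each is a sum of at most two minimal trades, or is
obtained from a trade of strength at most $3$ by multiplication with a minimal one.
\end{abstract}

\section{Introduction}

Two $t$-designs with the same parameters differ by a $t$-trade. So, to describe
the designs close to a given one, we need to know what trades with few blocks look
like. The least volume of a $t$-trade is $2^t$, and the trades attaining it are
products of $t+1$ binomials \cite{FP,Hwang}. Every trade is a sum of such minimal
trades \cite{GJ,GLL}. However, the classical proofs do not bound the number of
summands in terms of the ratio $K$ of the volume to $2^t$.

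Beyond the minimum, results are known for $K<2.5$. Mahmoodian and Soltankhah
\cite{MS} showed that $1<K<1.5$ is impossible. Krotov \cite{Krotov} introduced
$[t]$-trades, whose blocks may have different sizes, and proved for simple trades
the conjecture on the gaps in the range $K<2$. He observed that the blocks of a
simple trade form a word of a Reed--Muller code. For $1<K<2$, this word has one of
the two affine types (A), (B) found by Kasami and Tokura \cite{KT}. Many such
words do not come from trades, and the characterization of the trades with $K<2$
was left in \cite{Krotov} as an open problem. Ghorbani, Kamali, Khosrovshahi, and
Krotov \cite{GKKK} excluded type (B), found all volumes of simple trades with
$K<2.5$, and classified small trades for some small values of $t$ and $v$.

In this paper we prove a structure theorem with no restriction on $K$. The blocks
of a simple $[t]$-trade of volume $K\cdot 2^t$ lie in polynomially many (in $K$)
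minimal trades, whatever $t$ and $v$ are. This is an inverse theorem of Freiman's
type, and it remains nontrivial for volumes up to $(2+\varepsilon)^t$, where
$\varepsilon>0$ is an absolute constant. We deduce that the trade is the sum of a
number of minimal trades that depends only on $K$. For $K<2$ we give a precise
description, which reduces the problem from \cite{Krotov} to finitely many trades
of strength at most $3$.

The closest general result is the idempotent theorem of Green and Sanders
\cite{GS}, improved in \cite{Sanders}. Applied to the Fourier transform of a
trade, it represents the trade as a linear combination of $\exp(K^{3+o(1)})$
characters restricted to affine subspaces. These pieces need not be trades. We
borrow from \cite{GS} the idea of finding subspaces through additive energy, and
we use the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao
\cite{GGMT}. The main new step shows that any sufficiently large subspace in which
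the blocks are dense is close to a minimal trade. It rests on the Hilbert function
of the set of blocks over the reals, which, unlike the Reed--Muller code, depends
on the choice of the basis.

Section~\ref{s:def} fixes the terminology. In Section~\ref{s:prop}, we study
Hilbert functions of trades and of subspaces. In Section~\ref{s:main}, we state the
two main theorems and prove the one on coverings. The one on sums is proved in
Section~\ref{s:sum}. Section~\ref{s:small} treats the volumes below $2^{t+1}$ and
lists what remains open.

\section{Definitions}\label{s:def}

Let $V=\{1,\ldots,v\}$. We identify $2^V$ with $\{0,1\}^v$ and view it both as a
subset of $\R^v$ and as the space $\F_2^v$ with addition $\oplus$. The weight of
$x$ is $|x|$. All polynomials have real coefficients.

The \emph{order} $\ord f$ of $f:2^V\to\R$ is the least degree of a polynomial $p$
with $\sum_xp(x)f(x)\ne0$; we put $\ord0=\infty$. Throughout the paper,
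\[ s=t+1. \]
A \emph{$[t]$-trade}, or a trade of \emph{strength} $t$, is a function
$f:2^V\to\Z$ of order at least $s$. Its \emph{blocks} are the elements of
$\supp f$, its \emph{legs} are its positive and negative parts, and its
\emph{volume} is $\frac12\sum|f(x)|$. It is \emph{simple} if $|f|\le1$, and it is a
\emph{$t$-$(v,k)$ trade} if all blocks have size $k$. We put
\[ K(f)=2^{-s}\sum_x f(x)^2 . \]
For a simple trade, $K(f)$ is the volume divided by $2^t$.

Let $\chi_\xi(x)=(-1)^{\xi\cdot x}$ and $\widehat f(\xi)=\sum_xf(x)\chi_\xi(x)$.
The characters with $|\xi|\le j$ span the polynomials of degree at most $j$ on
$2^V$, so $\ord f$ is the least weight in $\supp\widehat f$. Hence translations
preserve the order, and the order of the \emph{product} $f(x)f'(x')$ of functions
on disjoint ground sets is the sum of their orders. A \emph{projection} (summation
over some of the coordinates) does not decrease the order. Multiplication by a
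polynomial of degree $j$ decreases it by at most $j$.

An \emph{$m$-box} is a subset of $2^V$ of the form
\[ \{a+x_1g_1+\dots+x_mg_m\ :\ x\in\{0,1\}^m\}, \]
where the \emph{generators} $g_i\in\{0,1,-1\}^v$ are nonzero and have disjoint
supports. Generators are considered up to sign. In $\F_2^v$, the boxes are the
cosets of the subspaces spanned by disjoint sets. A box is defined by
\emph{elementary equations}, each saying that a coordinate is $0$ or $1$, or that
two coordinates are equal or have sum $1$. If $m\ge s$, an $m$-box is a union of
$2^{m-s}$ $s$-boxes. If $m<s\le v$, it lies in an $s$-box, since we can split a
generator or release a constant coordinate.

A \emph{signed $m$-box} is a function equal to $\pm(-1)^{|x|}$ on an $m$-box and to
$0$ elsewhere. Its order is $m$. The $[t]$-trades of volume $2^t$ are called
\emph{minimal}; they are exactly the signed $s$-boxes \cite{FP,Hwang,GKKK}.

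For nonempty $Z\subseteq2^V$, let $H_Z(j)$ be the dimension of the space of
restrictions to $Z$ of the polynomials of degree at most $j$, with $H_Z(-1)=0$.
This is the \emph{Hilbert function} of $Z$. We put
\[ h_Z(z)=\sum_{j\ge0}\bigl(H_Z(j)-H_Z(j-1)\bigr)z^j,\qquad \theta=\frac1{63}. \]

\section{Properties of trades and of their supports}\label{s:prop}

The first three lemmas adapt known arguments: the divisibility of Fourier
coefficients, the Cayley--Bacharach inequality (see \cite{EGH}), and the comparison
of the Hilbert functions of a set and of a subset (see \cite{NW}).

\begin{lemma}\label{l:div}
If $f$ is a $[t]$-trade, then all values of $\widehat f$ are divisible by $2^s$.
\end{lemma}
\begin{proof}
Expand $\chi_\xi=\prod_{i\in\xi}(1-2x_i)$. The monomials of degree less than $s$ are
orthogonal to $f$, and the other ones have coefficients divisible by $2^s$.
\end{proof}

\begin{lemma}\label{l:hilb}
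{\rm(a)} If $|Z|<2^{j+1}$, then every function on $Z$ is a polynomial of degree at
most $j$. In particular, a nonzero function of order at least $j$ has at least
$2^j$ nonzero values.

{\rm(b)} If $X$ is the support of a nonzero $[t]$-trade and $|X|\le K2^s$, then
$h_X(\theta)\le K^6(1+\theta)^s$.
\end{lemma}
\begin{proof}
The standard monomials of $Z$ for a degree-compatible monomial order are
squarefree. They form a family $\Delta$ of $|Z|$ sets, closed under taking subsets,
with $h_Z(z)=\sum_{\sigma\in\Delta}z^{|\sigma|}$. This gives (a).

Every such family satisfies $\sum_{\sigma\in\Delta}63^{|\sigma|}\le|\Delta|^6$.
Indeed, if $a$ members avoid a given point and $b$ contain it, then $a\ge b$, and
induction on the number of points bounds the sum by $a^6+63b^6\le(a+b)^6$.

Now let $Z=X=\supp f$. On $X$, the functions $pf$ with $\deg p\le i$ are orthogonal
to the polynomials of degree at most $s-1-i$. So $H_X(i)+H_X(s-1-i)\le|X|$. In
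other words, for every integer $j$, the members of $\Delta$ with $s-|\sigma|\ge j$
are no more numerous than those with $|\sigma|\ge j$. Therefore
\[ 63^s\,h_X(\theta)=\sum_\sigma63^{s-|\sigma|}\le\sum_\sigma63^{|\sigma|}
\le K^6\,64^s. \qedhere \]
\end{proof}

\begin{lemma}\label{l:dense}
If $A$ is a coset of a subspace $U\le\F_2^v$, then
$h_X(\theta)\ge\frac{|X\cap A|}{|A|}\,h_U(\theta)$.
\end{lemma}
\begin{proof}
Translations preserve degrees. Choose $H_U(j)$ points of $A$ that impose independent
conditions on the polynomials of degree at most $j$. Every translate of this set
has the same property, and some translate by an element of $U$ has at least
$H_U(j)|X\cap A|/|A|$ points in $X$. This is a lower bound for $H_X(j)$. It remains
to note that $h_Z(\theta)=(1-\theta)\sum_jH_Z(j)\theta^j$.
\end{proof}

An $r$-box has $h(\theta)=(1+\theta)^r$. The next lemma says that a subspace for
which this is roughly true is roughly a box.

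\begin{lemma}\label{l:box}
For every $r$-dimensional subspace $U\le\F_2^v$, there is an integer $k\ge0$ such
that $U$ is covered by $8^k$ boxes of dimension at most $r$, and
\[ h_U(\theta)\ge\Bigl(\frac{4096}{4095}\Bigr)^k(1+\theta)^r. \]
\end{lemma}
\begin{proof}
Regard the coordinates as elements $c_1,\ldots,c_v$ of the dual space $U^*$. Call a
subset of $V$ a basis if it indexes a basis of $U^*$, and fix a basis $I$. Let $k$
be maximal such that there are $k$-sets $J\subseteq V\setminus I$ and
$P_1,P_2\subseteq I$, with $P_1\cap P_2=\emptyset$, for which both
$(I\setminus P_1)\cup J$ and $(I\setminus P_2)\cup J$ are bases. Put
$I_0=I\setminus(P_1\cup P_2)$, and let $N$ be the span of the $c_i$ with
$i\in J\cup P_1\cup P_2$.

\emph{The covering.} For $a\notin I\cup J$, expand $c_a$ in the two bases above.
Modulo $N$, we get $c_a\equiv\sum_{i\in S_1}c_i\equiv\sum_{i\in S_2}c_i$ with
$S_1,S_2\subseteq I_0$. If both sets had at least two elements, we could choose
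distinct $i_1\in S_1$, $i_2\in S_2$ and add $a,i_1,i_2$ to $J,P_1,P_2$,
respectively. This contradicts the maximality of $k$. So, on the subspace
$U_0\le U$ annihilated by $N$, every coordinate is zero or equals a coordinate from
$I_0$. Thus $U_0$ lies in a box of dimension $|I_0|$. The index of $U_0$ in $U$ is at
most $8^k$.

\emph{The inequality.} The characters of $U$ are linearly independent, so
$h_U(\theta)=\sum_{\phi\in U^*}\theta^{\ell(\phi)}$, where $\ell(\phi)$ is the least
number of coordinates with sum $\phi$. Let $\xi$ and $\xi'$ run over the subsets of
$I\cup J$, a set of size $n=r+k$. Let $m_\phi$ be the sum of $\theta^{|\xi|}$ over
the $\xi$ with $\sum_{i\in\xi}c_i=\phi$, and let $\mathcal C$ be the $k$-dimensional
code of all $\xi$ with zero sum. By the Cauchy--Schwarz inequality,
\[
\frac{(1+\theta)^{2n}}{h_U(\theta)}
\le\sum_\phi\theta^{-\ell(\phi)}m_\phi^2
\le\sum_{\xi\oplus\xi'\in\mathcal C}\theta^{(|\xi|+|\xi'|)/2}
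=(1+\theta)^n\sum_{\xi\in\mathcal C}\beta^{|\xi|},
\]
where $\beta=2\sqrt\theta/(1+\theta)=\sqrt{63}/32<1/4$. The sets $J$, $P_1$, $P_2$
are disjoint, and their complements in $I\cup J$ are bases. So $\mathcal C$ projects
bijectively onto the subsets of each of them, and the inequality of arithmetic and
geometric means gives
\[
\sum_{\xi\in\mathcal C}\beta^{|\xi|}
\le\frac13\sum_{\xi\in\mathcal C}
\bigl(\beta^{3|\xi\cap J|}+\beta^{3|\xi\cap P_1|}+\beta^{3|\xi\cap P_2|}\bigr)
=(1+\beta^3)^k\le\Bigl(\frac{65}{64}\Bigr)^k .
\]
Hence $h_U(\theta)\ge(1+\theta)^r\bigl(\frac{64}{63}\cdot\frac{64}{65}\bigr)^k$.
\end{proof}

\section{The main results}\label{s:main}

\begin{theorem}\label{t:cover}
There is an absolute constant $C$ such that the blocks of every nonzero $[t]$-trade
$f$ are covered by the supports of at most $(2K)^C$ minimal $[t]$-trades, where
$K=K(f)$.
\end{theorem}

\begin{theorem}\label{t:sum}
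There is an absolute constant $C'$ such that every nonzero $[t]$-trade $f$ is a sum
of at most $\exp((2K)^{C'})$ minimal $[t]$-trades, where $K=K(f)$.
\end{theorem}

In particular, both statements hold for the simple trades of volume $K\cdot2^t$.
Before the proof, we show that the bound in Theorem~\ref{t:cover} cannot be linear,
and that it does not follow from membership in the Reed--Muller code.

\begin{example}\label{e:grid}
The rows and the columns of a $3\times3$ array are the legs of a $1$-$(9,3)$ trade.
Any five of its six blocks are affinely independent over $\F_2$. So an affine
subspace of dimension $d$ contains at most $\frac43(\frac32)^d$ blocks. The product
of $m$ copies of this trade has $s=2m$ and $K=(3/2)^m$. By induction on $m$, an
affine subspace of dimension $d$ contains at most $(\frac43)^m(\frac32)^d$ of its
$6^m$ blocks, which is $3^m$ for $d=2m$. Thus at least $2^m>K^{1.7}$ minimal trades
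are needed.
\end{example}

\begin{example}
The product $U$ of $m$ copies of $\{000,011,101,110\}$ is a subspace of dimension
$s=2m$, that is, a Reed--Muller word of minimum weight. We have
$h_U(\theta)=(1+3\theta)^m$, while a union of $L$ $s$-boxes has
$h(\theta)\le L(1+\theta)^{2m}$. So the number of $s$-boxes needed to cover $U$ grows
exponentially with $m$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
For $Y\subseteq\F_2^v$, let $E(Y)$ be the number of quadruples from $Y^4$ with zero
sum. The following statement combines the Balog--Szemer\'edi--Gowers theorem (see
\cite{TV}) with the polynomial Freiman--Ruzsa theorem.

\begin{lemma}[\cite{TV,GGMT}]\label{l:pfr}
There is an absolute constant $C_0$ with the following property. If $Y\ne\emptyset$,
$R\ge2$, and $E(Y)\ge|Y|^3/R$, then some affine subspace $B$ satisfies $|B|\le|Y|$
and $|B\cap Y|\ge|Y|/R^{C_0}$.
\end{lemma}

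Let $X=\supp f$, $n=2^{v-s}$, and $g=2^{-s}\widehat f$. Norms and inner products
refer to the counting measure. Since $f$ is integer-valued, $|X|$, $\sum|f|$, and
$\sum|f|^{4/3}$ are at most $K2^s$; in particular, $K\ge1$. By Lemma~\ref{l:div} and
Parseval's identity,
\begin{equation}\label{eq:g}
g(\xi)\in\Z,\qquad |g(\xi)|\le K,\qquad
|\supp g|\le\sum|g|\le\sum g^2=Kn .
\end{equation}
For $Y\subseteq\supp g$, put $f_Y=n^{-1}\sum_{\xi\in Y}g(\xi)\chi_\xi$. Then
$f_{\supp g}=f$ and
\begin{equation}\label{eq:fY}
\langle f,f_Y\rangle=\|f_Y\|_2^2\ge\frac{2^s|Y|}{n},\qquad
\|f_Y\|_4^4\le\frac{2^sK^4E(Y)}{n^3}.
\end{equation}
H\"older's inequality gives $\langle f,f_Y\rangle^4\le(K2^s)^3\|f_Y\|_4^4$, whence
$E(Y)\ge|Y|^4/(K^7n)$. So Lemma~\ref{l:pfr} applies with $R=2K^8$ whenever
$|Y|\ge n/(2K)$.

Put $M=2K(2K^8)^{C_0}$. Removing subsets of $\supp g$ one at a time, we obtain a
partition $\supp g=Y_0\cup Y_1\cup\dots\cup Y_m$ and affine subspaces
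$B_j\supseteq Y_j$, $j\ge1$, such that
\[ |Y_0|<\frac n{2K},\qquad \frac nM\le|Y_j|\le|B_j|\le Kn,\qquad m\le KM. \]
Write $f_j=f_{Y_j}$. For $j\ge1$, let $U_j$ be the annihilator of the direction space
of $B_j$. Then $2^s/K\le|U_j|\le M2^s$, and $|f_j|$ is constant on the cosets of $U_j$.

We have $|f_0|<1/2$ everywhere. So $m\ge1$, and each block $x$ satisfies
$|f_j(x)|\ge1/(2m)$ for some $j\ge1$. Since $\|f_j\|_2^2\le K2^s$, this inequality
holds on at most $4m^2K^2$ cosets of $U_j$. It remains to cover every $U_j$ by
$(2K)^{O(1)}$ $s$-boxes.

Let $\rho$ be the largest density of $X$ in a coset of $U_j$. Then
\[ \|f_j\|_2^4=\langle f,f_j\rangle^2\le K2^s\sum_{x\in X}f_j(x)^2
\le K2^s\rho\,\|f_j\|_2^2, \]
and \eqref{eq:fY} gives $\rho\ge1/(KM)$. Put $r=\dim U_j$, so that
$s-r\le\log_2K$. By Lemmas \ref{l:hilb} and~\ref{l:dense},
\[ h_{U_j}(\theta)\le K^7M(1+\theta)^s\le K^8M(1+\theta)^r . \]
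Thus the number $k$ from Lemma~\ref{l:box} is $O(\log 2K)$. A box of dimension at most
$r$ is covered by at most $M$ $s$-boxes. So $U_j$ is covered by at most
$8^kM=(2K)^{O(1)}$ of them.
\end{proof}

\section{From a covering to a sum}\label{s:sum}

By \eqref{eq:g}, we have $|f|\le n^{-1}\sum|g|\le K$. So Theorem~\ref{t:sum} follows
from Theorem~\ref{t:cover} and the next statement. Note that the boxes in the sum
need not be those of the covering.

\begin{proposition}\label{p:sum}
Let $f$ be a $[t]$-trade with $|f|\le M$ whose blocks are covered by a family $\cA$
of at most $L$ $s$-boxes. Then $f$ is a sum of at most $M^32^{O(L^6)}$ signed
$s$-boxes.
\end{proposition}

We start with a bound that depends on the number of points.

\begin{lemma}\label{l:taylor}
A function $c:\{0,1\}^n\to\Z$ of order at least $\sigma$ is a sum of at most
$\binom n\sigma\sum|c|$ signed $\sigma$-boxes.
\end{lemma}
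\begin{proof}
The case $\sigma=0$ is trivial. Otherwise, encode a set $B$ by
$z^B=\prod_{i\in B}z_i$, and put $B_{>i}=\{b\in B:b>i\}$. Iterating the identity
$z^B=1+\sum_{i\in B}(z_i-1)z^{B_{>i}}$, we get
\[ z^B=\sum_{T\subseteq B,\ |T|<\sigma}(z-1)^T
+\sum_{T\subseteq B,\ |T|=\sigma}(z-1)^Tz^{B_{>\max T}} . \]
Multiply by $c(B)$ and sum over $B$. The first sums cancel because
$\ord c\ge\sigma$, and each term of the second sum encodes a signed $\sigma$-box.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sum}]
Put $r=4L+1$ and $d=2Lr$. For a box $A$, let $W(A)$ be the real span of its
generators. For nonempty $\cR\subseteq\cA$, let $\Gamma(\cR)$ be the set of generators
common to all boxes of $\cR$, let $W(\cR)$ be its real span, and put
$e(\cR)=s-|\Gamma(\cR)|$. We say that $A$ is \emph{far} from $\cR$ if
$W(A)\cap W(\cR)$ has codimension greater than $d$ in $W(\cR)$.

This intersection is defined by equations of the form $w_a=0$ and $w_a=\pm w_b$. So
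it has a basis of $\{0,\pm1\}$-vectors with disjoint supports, which we call its
\emph{disjoint basis}. Each vector of this basis is a signed sum of generators of $A$,
and also a signed sum of elements of $\Gamma(\cR)$. Different vectors use different
generators.

\medskip
(1) \emph{There is a nonempty $\cR\subseteq\cA$ with $e(\cR)\le2dL^2$ such that all
boxes of $\cA\setminus\cR$ are far from $\cR$.}

Starting from singletons, we maintain a partition of $\cA$ whose classes satisfy
\begin{equation}\label{eq:inv}
e(\cR)+2d\le2d\,|\cR|^2 .
\end{equation}
Let $\cR$ be a class with the fewest boxes, and put $e=e(\cR)$. Suppose that a box $A$
from another class $\cR'$ is not far from $\cR$. The disjoint basis of
$W(A)\cap W(\cR)$ has at least $s-e-d$ vectors. At most $d$ of them use more than one
element of $\Gamma(\cR)$, and at most $e+d$ use more than one generator of $A$. Hence
all but at most $2e+3d$ generators of $A$ belong to $\Gamma(\cR)$, and
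\[ e(\cR\cup\cR')+2d\le e(\cR')+2e+5d\le2d\,(|\cR'|^2+2|\cR|^2)
\le2d\,|\cR\cup\cR'|^2 . \]
So we can merge the two classes and keep \eqref{eq:inv}. When the process stops, we
have (1).

\medskip
Fix this $\cR$, put $e=e(\cR)$ and $m=s-e$, and call the boxes of $\cA\setminus\cR$
\emph{outer}. Let $V'$ be the set of coordinates outside the supports of the common
generators. The union of $\cR$ is $Q\times Y$, where $Q$ is an $m$-box on
$V\setminus V'$ and $Y\subseteq2^{V'}$ is a union of at most $L$ $e$-boxes. We write
its points as $(x,y)$, where $x\in\{0,1\}^m$ is the parameter on $Q$. Choosing the
signs of the generators, we may assume that each $x_i$ is one of the coordinates.

\medskip
(2) \emph{For each $y\in Y$ there is an integer-valued polynomial $P_y$ on
$\{0,1\}^m$, with $\deg P_y\le2L$ and $|P_y|\le2^rM$, such that
$f(x,y)=(-1)^{|x|}P_y(x)$ whenever $(x,y)$ lies in no outer box.}

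Fix $y$ and put $\phi(x)=(-1)^{|x|}f(x,y)$. An assignment of values to some of the
$x_i$ defines a subset $E$ of $Q\times\{y\}$. Call the assignment \emph{clean} if for
each outer box there is a real affine form that vanishes on this box and equals $1$
on $E$.

We claim that after a clean assignment, $\phi$ has degree at most $2L$ in the
remaining variables. Let $j$ variables be assigned. Since $|Y|<2^{e+L}$, the
indicator of $y$ in $Y$ has degree at most $e+L$, by Lemma~\ref{l:hilb}(a). Multiply
it by $j$ factors $x_i$ or $1-x_i$ and by the affine forms above. We get a polynomial
of degree at most $j+e+2L$ that equals the indicator of $E$ on the union of $\cA$. So
$\sum_Epf=0$ whenever $\deg p<m-j-2L$. This means that on $E\cong\{0,1\}^{m-j}$, the
function $\phi$ is orthogonal to all characters of weight greater than $2L$, as
claimed.

Next, let $A$ be an outer box and $S$ a set of at most $d$ variables. The disjoint
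basis of $W(A)\cap W(\cR)$ has fewer than $m-|S|$ vectors. So, outside $S$, either some
variable is used by none of them, or two variables are used by the same one.
Accordingly, a form $\mu=x_i$ or $\mu=x_i\pm x_{i'}$ in variables outside $S$ vanishes
on $W(A)\cap W(\cR)$. It extends from $W(\cR)$ to a linear form on $\R^v$ vanishing on
$W(A)$. Thus some affine form vanishes on $A$ and equals $\mu(x)+\mathrm{const}$ on
$Q\times\{y\}$. Assigning at most two variables makes it a nonzero constant. Using new
variables each time, we find $r$ clean assignments on pairwise disjoint sets
$S_1,\ldots,S_r$ of at most $2L$ variables each. (If there are no outer boxes, these
sets are empty.)

Let $R_i$ be the operator that substitutes the $i$th assignment. These operators
commute. Put
\[ P_y=\phi-(1-R_1)\cdots(1-R_r)\phi . \]
This is a signed sum of $2^r-1$ functions, each involving a clean assignment. So $P_y$
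is integer-valued, $\deg P_y\le2L$, and $|P_y|\le2^rM$.

Suppose that $(x,y)$ lies in no outer box. It violates an elementary equation of each
of them, so the values of $x$ on some set $T$ of at most $2L$ variables form a clean
assignment. Let $I$ be the set of $i$ with $S_i\cap T=\emptyset$; then $|I|>2L$. Expand
$\prod_{i\notin I}(1-R_i)\phi$, and fix the variables outside $\bigcup_{i\in I}S_i$ at
their values in $x$. Each term now involves a clean assignment, on $T$ or on some
$S_i$, and so has degree at most $2L$. The operator $\prod_{i\in I}(1-R_i)$ annihilates
it, since every monomial misses some $S_i$ with $i\in I$. Hence $P_y(x)=\phi(x)$, which
proves (2).

\medskip
Define $u(x,y)=(-1)^{|x|}P_y(x)$ on $Q\times Y$, and $u=0$ elsewhere. By (2), the
support of $f-u$ is covered by the outer boxes.

\medskip
(3) \emph{The function $u$ is a $[t]$-trade.}

Let $u'\ne0$ be a real function on $Q\times Y$ such that all functions
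$(-1)^{|x|}u'(x,y)$ have degree at most $3L$ in $x$, and put $\sigma=\ord u'$. We claim
that for each outer box $A$, some affine form $\lambda$ vanishing on $A$ satisfies
$\ord(\lambda u')<\sigma$.

Suppose not. Write the forms vanishing on $A$ in the variables $(x,y)$. Their $x$-parts
make up the annihilator of $W(A)\cap W(\cR)$, whose dimension exceeds $d\ge3L$. So
there are a set $S$ of $3L+1$ indices and such forms $\lambda_i=x_i-\nu_i$, $i\in S$,
where no $\nu_i$ involves the variables indexed by $S$. Take a polynomial $p(x,y)$ of
degree $\sigma$ with $\sum pu'\ne0$, and obtain $p'$ from it by substituting $\nu_i$
for $x_i$, $i\in S$. Then $p-p'=\sum\lambda_ip_i$ with $\deg p_i<\sigma$, so
$\sum p'u'\ne0$. But $p'$ does not involve the variables indexed by $S$, and the sum of
$u'$ over these $3L+1$ variables is zero. This contradiction proves the claim.

Let $u\ne0$, and let there be $L'<L$ outer boxes. Apply the claim to them one after
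another; each step raises the degree in $x$ by at most one. We get a product $q$ of
$L'$ affine forms that vanishes on all outer boxes and satisfies
$\ord(qu)\le\ord u-L'$. On the other hand, $qu=qf$ has order at least $s-L'$. Hence
$\ord u\ge s$.

\medskip
(4) \emph{The trade $u$ is a sum of at most $M^32^{O(L^6)}$ signed $s$-boxes.}

Put $M'=2^rM$ and $x^S=\prod_{i\in S}x_i$, and write
$P_y=\sum_{|S|\le2L}c_S(y)x^S$. By M\"obius inversion,
\[ c_S(y)=(-1)^{|S|}\sum_xu(x,y)\prod_{i\notin S}(1-x_i). \]
So $c_S$, extended by zero to $2^{V'}$, is integer-valued, $|c_S|\le4^LM'$, and
$\ord c_S\ge e+|S|$ by (3). In the expansion of $P_y$ in characters, the coefficients
are multiples of $4^{-L}$, and the sum of their squares is at most $M'^2$. So at most
$16^LM'^2$ characters occur, each with at most $4^L$ monomials. Therefore
\[ \sum_{S,y}|c_S(y)|\le L\,2^e\,256^LM'^3 . \]

On an $e$-box, a coordinate is one of $2e+2$ functions. Hence $V'$ splits into at most
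$(2e+2)^L$ classes of coordinates that coincide on $Y$. We treat each class as one
coordinate and apply Lemma~\ref{l:taylor}. It represents $c_S$ as a sum of at most
$(2e+2)^{L(e+2L)}\sum_y|c_S(y)|$ signed $(e+|S|)$-boxes. The product of each of them
with the signed $(m-|S|)$-box $(-1)^{|x|}x^S$ is a signed $s$-box. As $e=O(L^4)$, we
get (4).

\medskip
Finally, $f-u$ is a $[t]$-trade with $|f-u|\le2^{r+1}M$, covered by fewer boxes. We
repeat the argument at most $L$ times, with the same $L$. The bound on the values never
exceeds $2^{O(L^2)}M$, and the proposition follows.
\end{proof}

\section{On trades of volume less than $2^{t+1}$}\label{s:small}

For $K<2$, we can describe the trades exactly. The starting point is the known
description of their supports.

\begin{lemma}[\cite{KT,Krotov,GKKK}]\label{l:typeA}
Let $f$ be a simple $[t]$-trade of volume strictly between $2^t$ and $2^{t+1}$. Then
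$\supp f$ is the symmetric difference of two $s$-dimensional affine subspaces of
$\F_2^v$ that meet in dimension $s-j$, where $2\le j\le s$. The volume is
$(2-2^{1-j})2^t$.
\end{lemma}

\begin{theorem}\label{t:small}
Every nonzero simple $[t]$-trade of volume less than $2^{t+1}$ has one of the following
forms:
\begin{enumerate}
\item[\rm(a)] a minimal $[t]$-trade or a sum of two minimal $[t]$-trades;
\item[\rm(b)] the product of a signed $(t-t_0)$-box and a simple $[t_0]$-trade of volume
$w$, where $(t_0,w)$ is one of $(1,3)$, $(2,6)$, $(2,7)$, $(3,12)$, $(3,14)$.
\end{enumerate}
In particular, {\rm(a)} holds whenever the volume is not $\frac32\cdot2^t$ or
$\frac74\cdot2^t$.
\end{theorem}

Conversely, every product as in (b) is a simple $[t]$-trade of volume less than
$2^{t+1}$. By Lemma~\ref{l:typeA}, its second factor has affine rank at most $7$ over
$\F_2$. So there are finitely many such factors, up to translations, repeated
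coordinates, and constant coordinates.

\begin{proof}
Let $f$ be not minimal. After a translation, $X=\supp f=U_1\triangle U_2$, where $U_1$
and $U_2$ are linear subspaces as in Lemma~\ref{l:typeA}. Put $U_0=U_1\cap U_2$.

\medskip
(1) \emph{We have $f=\pm\chi_\tau\cdot(1_{U_1}-1_{U_2})$ for some $\tau$.}

By Lemma~\ref{l:div}, $2^{-s}\widehat f$ takes only the values $0,\pm1$. Hence
$f*f*f=4^sf$, where $*$ is the convolution on $\F_2^v$. Modulo $U_0$, the set $X$
consists of the nonzero vectors of two independent subspaces of size $q=2^j$. So the
number of triples from $X^3$ with a given sum $x\in X$ is
\[ \bigl((q^2-3q+3)+3(q-1)\bigr)|U_0|^2=4^s . \]
Thus all terms of $(f*f*f)(x)$ equal $f(x)$. In other words, the product of the values
of $f$ over any quadruple from $X^4$ with zero sum is $1$.

The set $U_i\setminus U_0$ has density at least $3/4$ in $U_i$. So for $h,h'\in U_i$,
it contains $a$, $a\oplus h$, and $a\oplus h\oplus h'$ for some $a$. It follows that
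$h\mapsto f(a)f(a\oplus h)$ is a well-defined character of $U_i$, and that the two
characters agree on $U_0$. Let $\chi_\tau$ extend both. Then, for some signs
$\varepsilon_1,\varepsilon_2$,
\[ f=\chi_\tau\cdot\bigl(\varepsilon_11_{U_1}+\varepsilon_21_{U_2}
-(\varepsilon_1+\varepsilon_2)1_{U_0}\bigr). \]
Since $2|U_0|<2^s$, Lemma~\ref{l:div} forces $\varepsilon_1=-\varepsilon_2$.

\medskip
By (1), $\supp\widehat f$ is the symmetric difference of the cosets
$\tau\oplus U_1^\perp$ and $\tau\oplus U_2^\perp$. So these cosets contain the same
vectors of weight less than $s$. If there are none, then both functions
$\chi_\tau1_{U_i}$ are minimal $[t]$-trades, and we have (a).

Otherwise, we may take $\tau$ to be a vector of the least weight in both cosets, say
$|\tau|=s-e$ with $e\ge1$. By minimality, the coordinates from $\tau$ are independent on
$U_1$. Extend $\tau$ to a set $J$ of $s+j$ coordinates that are independent on
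$U_1+U_2$, and put $J'=J\setminus\tau$, so that $|J'|=e+j$. Let $C_i$ consist of the
words of $U_i^\perp$ contained in $J$. Then $\dim C_i=j$ and $C_1\cap C_2=\{0\}$. For a
nonzero $c\in C_i$, we have $\tau\oplus c\in\supp\widehat f$, whence
\begin{equation}\label{eq:heavy}
|c\cap J'|-|c\cap\tau|\ge e .
\end{equation}

\medskip
(2) \emph{We have $e\le4$ and $j\le3$. The words of $C_i$ involve at most one coordinate
from $\tau$ in total, and none if $e\ge3$.}

By \eqref{eq:heavy}, $C_i$ projects injectively to $J'$. So it has a basis
$c_1,\ldots,c_j$ that forms an identity matrix on some $j$ coordinates from $J'$. Let
$\delta_l$ be the set of zeros of $c_l$ among the other $e$ coordinates of $J'$, and let
$\alpha_l=c_l\cap\tau$. Applying \eqref{eq:heavy} to $c_l$ and to $c_l\oplus c_{l'}$,
$l\ne l'$, we get
\[ |\delta_l|+|\alpha_l|\le1,\qquad
2+|\delta_l\oplus\delta_{l'}|-|\alpha_l\oplus\alpha_{l'}|\ge e . \]
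Recall that $j\ge2$. These inequalities show that $e\le4$, that all nonempty $\alpha_l$
coincide, and that $e\le2$ if there is one. They also show that all words of $C_i$ have
even weight in two cases. If $e=4$, then all $|\delta_l|=1$. If $e=2$ and some
$\alpha_l\ne\emptyset$, then $|\delta_l|+|\alpha_l|=1$ for all $l$.

Now we use $C_1\cap C_2=\{0\}$. Let $W$ be the space of all subsets of $J'$ if $e$ is
odd, and of the subsets of even size if $e$ is even. For $e\le2$, we have $\dim W=j+1$
and $\dim(C_i\cap W)\ge j-1$. For $e\ge3$, we have $\dim W=j+3$ and $C_i\subseteq W$. In
both cases $j\le3$, which proves (2).

\medskip
Let $Z$ be the set of coordinates from $\tau$ involved in neither $C_1$ nor $C_2$, and
put $s_0=s-|Z|$. By (2), $s_0\le4$. Also $2j=\dim(C_1+C_2)\le s_0+j$, so $j\le s_0$. The
projection to $J$ is injective on $X$. It takes $f$ to $f_0(y)(-1)^{|x|}$, where
$x\in2^Z$, $y\in2^{J\setminus Z}$, and $f_0$ has order at least $s_0$ and fewer than
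$2^{s_0+1}$ nonzero values.

On $X$, each coordinate $a\notin J$ equals $\mu\cdot y\oplus\bigoplus_{i\in S}x_i$ for
some $\mu$ and some $S\subseteq Z$. Suppose that $S\ne\emptyset$. The function
$\chi_{\{a\}}f$ has order at least $s-1$, and its projection to $J$ has order
$\ord(\chi_\mu f_0)+|Z|-|S|$. So $\ord(\chi_\mu f_0)\ge s_0+|S|-1$, and
Lemma~\ref{l:hilb}(a) gives $|S|=1$. The two functions $(1\pm\chi_\mu)f_0$ have order at
least $s_0$ and disjoint supports. By the same lemma, one of them is zero, that is,
$\mu\cdot y$ is constant on $\supp f_0$.

Thus, on $X$, every coordinate either is a function of $y$ or equals some $x_i$ or
$1-x_i$. Hence $f$ is the product of a signed $|Z|$-box and a simple $[s_0-1]$-trade of
volume $2^{s_0}-2^{s_0-j}$. The conditions $2\le j\le3$ and $j\le s_0\le4$ give the list
in (b).
\end{proof}

\begin{example}
The value $t_0=3$ is needed. Take two extended Hamming codes $U_1$, $U_2$ of length $8$
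that meet only in $\{\emptyset,V\}$; they arise from two disjoint Fano planes. Then
$f=1_{U_1}-1_{U_2}$ is a $3$-$(8,4)$ trade of volume $14$. If it were a sum of two
minimal trades, one of them would have at least $6$ of the $8$ blocks of one leg in
$U_1$, and the same for the other leg and $U_2$. These legs are parallel affine subspaces
of dimension $3$, which would give $\dim(U_1\cap U_2)\ge3$. Further, $f$ has no factor
that is a signed $1$-box, because its blocks have equal sizes and no two coordinates are
equal or opposite on all of them.
\end{example}

We finish with the questions that our results leave open. We do not know whether the
bound in Theorem~\ref{t:sum} can be made polynomial in $K$. The best exponent in
Theorem~\ref{t:cover} exceeds $1.7$, by Example~\ref{e:grid}, while our proof gives a very
large value. For trades with repeated blocks, our bounds depend on the sum of the squared
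multiplicities rather than on the volume. Finally, the minimal trades in
Theorems~\ref{t:cover} and~\ref{t:sum} may have blocks of different sizes even if $f$ is a
$t$-$(v,k)$ trade, and it would be interesting to keep the block size fixed.

\end{document}
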